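\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Visible symmetries of alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine which finite groups of symmetries of a hyperbolic
alternating link preserve a reduced alternating projection. The answer is one
divisibility condition for each twisted band of the canonical decomposition.
The proof uses a position of the link, with the twisting of each band spread
evenly, on which the whole symmetry group acts at once.

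\noindent For periods we treat all alternating links, including composite and
split ones. Every period of order $q\geq 3$ has a periodic alternating
projection, and we give a necessary and sufficient condition for $q=2$. As an
application, the symmetry group of a hyperbolic alternating link is isomorphic
to a subgroup of $O(3)$.
\end{abstract}

\section{Introduction}

Links are unoriented and lie in $S^3$. Prime links are non-trivial and
non-split. Group actions are smooth and faithful, and may reverse the
orientation of $S^3$. A \textbf{rotation} is an orientation-preserving map of
finite order whose fixed set is a circle, its axis. A \textbf{half-turn} is a
rotation of order $2$. A \textbf{period} of a link $L$ is a rotation that
preserves $L$ and whose axis misses $L$.

A finite group acting on $(S^3,L)$ is \textbf{visible} if it is conjugate to a
subgroup of $O(3)\times O(1)$ preserving a reduced alternating projection of $L$
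on the equatorial sphere. A \textbf{periodic projection} for a period $g$ is a
projection on which $g$, up to conjugacy, is a rotation about an axis
perpendicular to the sphere and passing through two faces.

Costa and Quach Hongler \cite{CQ1} proved that a prime alternating knot with a
period of order $q\geq3$ has a $q$-periodic alternating projection. Boyle
obtained the case of odd primes independently \cite{B1}, and later gave normal
forms for orientation-preserving involutions of prime alternating links
\cite{B2}. Free periods of knots are studied in \cite{B1,CQ2}, and achirality of
knots in \cite{EQW1,EQW2}. These results concern one cyclic group at a time. We
treat all finite groups.

The canonical decomposition cuts a projection into pieces, which are jewels and
twisted band diagrams. A band $b$ carries $n_b\geq1$ crossings, distributed among
$k_b$ twist regions that we call \textbf{slots}. We show that the symmetry group
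of a hyperbolic alternating link permutes the pieces and the slots. For a group
$G$ of symmetries, let $d_b(G)$ be the smallest size of an orbit of the
stabilizer $G_b$ on the slots of $b$. Our main results are the following.

\medskip
\textbf{Visibility Theorem \ref{t:vis}} \textit{A finite group $G$ acting on a
hyperbolic alternating link is visible if and only if $d_b(G)$ divides $n_b$ for
every band $b$.}
\medskip

The other prime alternating links are the $(2,n)$-torus links, for which see
Proposition \ref{p:torus}. A period of an arbitrary link restricts to certain
factors, each prime or a trivial knot, that we call \textbf{axial} (Definition
\ref{d:axial}). A prime link is its own axial factor.

\medskip
\textbf{Periodicity Theorem \ref{t:per}} \textit{Let $g$ be a period of order
$q$ of any alternating link. If $q\geq3$, then $g$ has a reduced alternating
periodic projection. If $q=2$, then $g$ has an alternating periodic projection
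if and only if, on each axial factor other than a trivial knot or a Hopf link,
$g$ fixes no crossing of a jewel, turns no band about its core, and preserves no
band with an odd number of crossings.}
\medskip

We deduce several applications. In items 3--5 the link is hyperbolic and
alternating.

1. A period of any order $q\geq2$ of a prime alternating knot has an alternating
periodic projection if and only if $q$ divides the number of crossings of each
piece that it preserves.

2. The crossing number of any alternating link with a period of order $q\geq3$
is divisible by $q$.

3. A group is visible if and only if its Sylow subgroups are. There are
invisible groups of arbitrarily large order whose proper subgroups are all
visible.

4. A group containing an orientation-reversing element is visible if and only if
each of its half-turns is.

5. The symmetry group is isomorphic to a subgroup of $O(3)$, and its order is
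given by a counting formula for the reduced alternating projections.

\subsection{Organization of the paper}

In \S2 we recall the canonical decomposition and the Flyping Theorem. We then
construct the \textbf{balanced position} of a link, and use it to identify both
the symmetry group and the set of all reduced alternating projections (Theorem
\ref{t:str}). In \S3 we prove the two main theorems and the applications. The
Addendum describes the relation with earlier work.

\section{Canonical Decomposition and Balanced Position}

\subsection{Projections and flat homeomorphisms}

A \textbf{realized projection} of $L$ is a sphere $S\subset S^3$ with a set of
disjoint crossing balls. Each ball meets $S$ in an equatorial disc and $L$ in a
standard overpass and underpass, and $L$ lies on $S$ outside the balls. We write
$\Pi\subset S$ for the associated 4-valent graph. A homeomorphism of pairs is
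\textbf{flat} if it carries the sphere and the crossing balls of one realized
projection to those of another. It may exchange the sides of the sphere or
reverse the orientation of $S^3$.

Isotopies are isotopies of the pair $(S^3,L)$. We write $\Sym(L)$ for the group
of isotopy classes of homeomorphisms of $(S^3,L)$. It acts on the set $\cP(L)$
of isotopy classes of reduced alternating realized projections of $L$.

An isomorphism of projections is an isotopy class of homeomorphisms
$(S,\Pi)\to(S',\Pi')$. We use three elementary facts about connected alternating
projections with crossings.

\begin{enumerate}
\item[(P1)] Every isomorphism is induced by a flat homeomorphism, which is
unique up to isotopy. Indeed, an isomorphism sends all overpasses to overpasses,
or all to underpasses. This decides what happens to the two sides of the sphere,
and the Alexander trick then applies cell by cell.
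\item[(P2)] A flat self-homeomorphism preserves the orientation of $S^3$ if and
only if it preserves the two checkerboard colours.
\item[(P3)] The projection can be placed on the equatorial sphere so that
$\Aut(\Pi)$ is realized by a subgroup of $O(3)\times O(1)$. This holds because a
finite group of homeomorphisms of $S^2$ is conjugate into $O(3)$.
\end{enumerate}

By Menasco \cite{Me}, a reduced alternating projection represents a split
(respectively composite) link exactly when it is disconnected (respectively
composite). Hence the prime factors of an alternating link are alternating. He
also showed that a prime alternating link is hyperbolic unless it is a
$(2,n)$-torus link.

The next statement is the standard consequence of Mostow--Prasad rigidity and
the orbifold theorem; see \cite{BLP} and \cite[Chapter 10]{Ka}.

\begin{theorem}[Rigidity]\label{t:rig}
Let $L$ be hyperbolic. Every finite group acting on $(S^3,L)$ injects into
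$\Sym(L)$. Two such groups with the same image are conjugate by a diffeomorphism
of $(S^3,L)$ isotopic to the identity.
\end{theorem}

\begin{lemma}\label{l:fix}
Let $L$ be hyperbolic and alternating. The stabilizer in $\Sym(L)$ of the class
of a reduced alternating projection $\Pi$ is $\Aut(\Pi)$. A finite group acting
on $(S^3,L)$ is visible if and only if it fixes an element of $\cP(L)$.
\end{lemma}

\begin{proof}
A homeomorphism that fixes the class of $\Pi$ is isotopic to a flat one. By (P1)
it is isotopic to an element of the finite group in (P3), and this group injects
into $\Sym(L)$. If $G$ fixes the class, then $G$ has the same image as a subgroup
of this group, so it is conjugate to that subgroup. The converse is clear.
\end{proof}

\subsection{Jewels, bands and flypes}

Cut $S$ along disjoint circles, each meeting $\Pi$ transversally in four points.
In each resulting \textbf{piece}, collapse every boundary circle to a vertex,
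called a \textbf{hole}. The piece becomes a 4-valent plane graph whose vertices
are crossings and holes. It is a \textbf{necklace} if it is a cyclic chain of at
least three bigons, as in the standard projection of a torus link. It is a
\textbf{jewel} if its Tait graph is simple and 3-connected with at least four
vertices.

Suppose that $\Pi$ is a cyclic chain formed by one crossing, called active, and
two tangles lying in disjoint balls $B_1$ and $B_2$. A \textbf{standard flype} is
a homeomorphism that turns $B_1$ through $\pi$, fixes $B_2$, and moves the active
crossing to the other side of $B_1$. Pulling the new projection back by this
homeomorphism gives an element of $\cP(L)$, which we say is obtained by a flype.

This element does not depend on the choice of homeomorphism. Between the two
balls the link consists of four product strands in $S^2\times I$, and a
homeomorphism of this pair that fixes both ends is isotopic to the identity
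relative to the ends. If one of the tangles has no crossing, the flype is
isotopic to a flat map, and the element of $\cP(L)$ does not change.

\begin{theorem}[Flyping Theorem \cite{MT}]\label{t:fly}
If $L$ is prime and alternating, any two elements of $\cP(L)$ are joined by a
sequence of flypes.
\end{theorem}

The Main Theorem of \cite{MT} says that every orientation-preserving
homeomorphism between realized reduced prime alternating projections is a
composite of standard flypes and flat maps. We obtain the form above by applying
it to the identity of $(S^3,L)$, with one projection in the source and another
in the target.

\begin{theorem}[\cite{BS}; {\cite[Theorems 1 and 2]{QW}}]\label{t:can}
Let $\Pi$ be a reduced alternating projection of a prime link, with at least
three crossings.
\begin{enumerate}
\item Up to isotopy respecting $\Pi$, there is a unique family of circles for
which every piece is a jewel or a necklace, and no two adjacent necklaces have
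bigons of the same colour.
\item If both tangles of a flype contain crossings, the active crossing belongs
to a necklace. The two tangles then correspond to complementary runs of the
other vertices of that necklace.
\end{enumerate}
\end{theorem}

This \textbf{canonical decomposition} is Tutte's decomposition of the Tait
graph. The pieces are the vertices of a tree whose edges are the circles.

\begin{definition}
A \textbf{band} is a necklace with $n\geq1$ crossings. If it has $k\geq1$ holes,
its \textbf{slots} are the $k$ portions between consecutive holes. The other
pieces, namely jewels and necklaces without crossings, are \textbf{rigid}.
\end{definition}

For the rest of \S2, $L$ is hyperbolic and alternating. Thus every band has at
least one hole.

\subsection{The balanced position}

\subsubsection{A balanced band}

Write $S^3=\{(z,w)\in\mathbb{C}^2:|z|^2+|w|^2=1\}$, and call $\{w=0\}$ the
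\textbf{core}. Fix $k,n\geq1$ with $k+n\geq3$. Put $t_j=2\pi j/k$ and choose
$0<\delta<\pi/k$. Remove $k$ small open round balls of equal radius, centred at
the points $(e^{it_j},0)$, the $j$th ball lying in
$\{|z|>1/2,\ |\arg z-t_j|<\delta\}$. These are the holes.

For a function $\theta$ with $\theta(t+2\pi)=\theta(t)+\pi n$, put
\[
\Lambda(\theta)=\bigl\{\bigl(\sqrt{1-\varepsilon^2}\,e^{it},\
\pm\varepsilon e^{i\theta(t)}\bigr):t\in\mathbb{R}\bigr\}.
\]
Fix a smooth, odd, non-decreasing function $\bar\theta$ that vanishes on
$[-\delta,\delta]$ and satisfies
\[
\bar\theta(t+2\pi/k)=\bar\theta(t)+\pi n/k .
\]
Choose $\varepsilon$ so that $\Lambda(\bar\theta)$ meets the boundary of each
hole in the vertices of a square. We call these four points the \textbf{ends},
and the great circle through them the \textbf{equator} of the hole.

The \textbf{balanced band} is the punctured sphere together with what remains of
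$\Lambda(\bar\theta)$. Each of its slots has $n/k$ half-twists, a number that
need not be an integer. It is preserved by the group $E(k,n)\subset SO(4)$ of all
maps
\begin{equation}\label{e:E}
(z,w)\mapsto(\alpha z,\beta w),\qquad (z,w)\mapsto(\alpha\bar z,\beta\bar w),
\qquad \alpha^k=1,\quad\beta^2=\alpha^n .
\end{equation}
This group has order $4k$ and acts simply transitively on the $4k$ ends. It acts
on the core as a dihedral group of order $2k$, with kernel generated by
$\iota(z,w)=(z,-w)$. We say that $\iota$ \textbf{turns the band about its core}.
Maps of the second kind in \eqref{e:E} are half-turns that reflect the core.

\subsubsection{Projections of a balanced band}

Let
\[
X(k,n)=\{(x_0,\dots,x_{k-1})\in\mathbb{Z}_{\geq0}^k: x_0+\dots+x_{k-1}=n\}.
\]
The group $E(k,n)$ acts on this set by permuting the slots. A \textbf{staircase}
for $x\in X(k,n)$ is a smooth non-decreasing function $\theta$, with
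$\theta(t+2\pi)=\theta(t)+\pi n$, that is locally constant except for $n$ short
disjoint steps in each period. Each step has height $\pi$, and $x_j$ of them lie
in $(t_j+\delta,t_{j+1}-\delta)$.

Apart from one half-twist at each step, $\Lambda(\theta)$ lies on the great
sphere $S_\theta=\{w\in\mathbb{R}e^{i\theta(0)}\}$. With a crossing ball around
each step, we obtain a projection having $x_j$ crossings in the $j$th slot.

Fix a smooth function $\chi$ on $[0,1]$, equal to $0$ near $0$ and to $1$ on
$[1/2,1]$. Since $\theta-\bar\theta$ is $2\pi$-periodic, the formula
\[
h_\theta(z,w)=\bigl(z,\ e^{i\chi(|z|)\,(\theta-\bar\theta)(\arg z)}\,w\bigr)
\]
defines a diffeomorphism. It turns each hole rigidly about the core and carries
$\Lambda(\bar\theta)$ to $\Lambda(\theta)$. Pull back $S_\theta$ and the crossing
balls by $h_\theta$. The result is a projection \emph{of the balanced band},
whose sphere meets the boundary of each hole in its equator.

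Two staircases for $x$ are joined by sliding the steps and adding a constant.
Hence, up to isotopies preserving the equators, this projection depends only on
$x$.

Moreover, each $e\in E(k,n)$ carries the projection for $x$ to the projection for
$ex$. Indeed, let $e$ act on the core by $t\mapsto\eta t+a$, with $\eta=\pm1$.
The formula $\theta'(\eta t+a)=\eta\theta(t)+\bar\theta(a)$ defines a staircase
for $ex$, and we have $eh_\theta=h_{\theta'}e$ and $e(S_\theta)=S_{\theta'}$.

\subsubsection{Gluing the pieces}

An isomorphism of rigid pieces consists of an isomorphism of plane graphs and a
bijection between the sides of their spheres, respecting holes and crossings. For
each isomorphism class fix a model, as in (P3), on the equatorial sphere of a
round $S^3$. We remove a round ball at each hole, arrange that its four ends form
a square on its equator, and require all automorphisms to be realized in
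$O(3)\times O(1)$.

Choose a reduced alternating projection of $L$. Cut $S^3$ along disjoint spheres
that meet the projection sphere in the canonical circles. Identify each rigid
piece with its model. Identify each band $b$ with the balanced band of type
$(k_b,n_b)$, equipped with the projection for the vector $x_b^0$ that counts the
crossings in its slots. This is possible because the half-twists of a band all
have the same handedness, and the identification is allowed to reverse
orientation.

Each gluing map respects the equator and the four ends. It is therefore isotopic,
through such maps, to a similarity of round spheres. We glue by these
similarities, rounding corners equivariantly. The resulting model of $(S^3,L)$ is
the \textbf{balanced position}.

\begin{definition}
Let $\Gamma$ be the group of homeomorphisms of the balanced position that permute
the pieces, and that map each piece to its image by one of the model isometries
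above. Put $X=\prod_b X(k_b,n_b)$, where $b$ runs over the bands. For $x\in X$,
let $P(x)$ be the isotopy class of the projection obtained by gluing the
projections of the pieces.
\end{definition}

The group $\Gamma$ is finite. It acts on $X$, and $\gamma P(x)=P(\gamma x)$. The
chosen projection represents $P(x^0)$.

An element of $\Gamma$ that is the identity on one piece is the identity on the
boundary spheres of that piece, hence on the adjacent pieces, and so everywhere.
In particular, the stabilizer of a band $b$ embeds in $E(k_b,n_b)$.

\subsection{The set of all alternating projections}

\begin{lemma}\label{l:flype}
Each $P(x)$ is a reduced alternating projection whose canonical circles are the
equators. Every element of $\cP(L)$ is of the form $P(x)$.
\end{lemma}

\begin{proof}
Suppose that $P(x)$ has the stated properties, as $P(x^0)$ does. Consider a flype
of $P(x)$ in which both tangles contain crossings. By Theorem \ref{t:can}(2), the
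active crossing is a step of the staircase $\theta$ of some band, and the flype
moves it to another place on the core. The old and new places cut the core into
two arcs $J_1$ and $J_2$, over which lie the turned and the fixed tangle
respectively.

Let $\theta'$ be the staircase obtained by moving this step, normalized to agree
with $\theta$ over $J_2$. Then $\theta'-\theta=\pm\pi$ over $J_1$, and
$S_{\theta'}=S_\theta$. Near the core, $h_{\theta'}h_\theta^{-1}$ is the half-turn
about the core over $J_1$ and the identity over $J_2$. Extend it over the contents
of the holes by this half-turn or by the identity. The resulting map is the
standard flype under consideration.

The new projection is therefore $P(x')$, where $x'$ equals $x$ or differs from it
by the transfer of one unit between two slots of a band. It is reduced and
alternating. Its pieces have the same types and colours as before, so the
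equators are still canonical.

Conversely, the same formulas realize every such transfer by a flype. These
transfers connect $X$, which proves the first assertion. The set of the $P(x)$ is
closed under flypes, so the second assertion follows from Theorem \ref{t:fly}.
\end{proof}

\begin{lemma}\label{l:flat}
If a homeomorphism $\phi$ of $(S^3,L)$ carries $P(x)$ to $P(x')$, then $\phi$ is
isotopic to some $\gamma\in\Gamma$ with $\gamma x=x'$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ is flat. By Theorem \ref{t:can}(1), we may also assume
that it permutes the equators. It then induces an isomorphism from each piece of
$P(x)$ to a piece of $P(x')$. We define $\gamma$ one piece at a time.

On a rigid piece, take the model isometry that acts as $\phi$ does on the plane
graph and on the sides of the sphere.

Suppose that $\phi$ sends a band $b$ to a band $b'$. They have the same type
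$(k,n)$. Take the unique $e\in E(k,n)$ that agrees with $\phi$ on one chosen end.
Following the necklace from that end shows that $e$ and $\phi$ agree on all holes
and slots, so $ex_b=x'_{b'}$. An isomorphism of necklaces is determined by the
image of one half-edge. Hence $e$ and $\phi$ induce the same isomorphism of plane
graphs. Since $b$ contains a crossing, they also act in the same way on the sides
of the sphere. We let $\gamma=e$ on $b$.

On a gluing sphere, the two adjacent definitions are similarities that agree on
the four ends and on the two hemispheres. They therefore coincide. This defines
$\gamma\in\Gamma$ with $\gamma x=x'$. It induces the same isomorphism of
projections as $\phi$, so the two are isotopic by (P1).
\end{proof}

\begin{theorem}[Structure Theorem]\label{t:str}
Let $L$ be a hyperbolic alternating link. The natural map $\Gamma\to\Sym(L)$ is an
isomorphism, and
\[
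P:\prod_b X(k_b,n_b)\longrightarrow\cP(L)
\]
is an equivariant bijection. Every finite group acting on $(S^3,L)$ is conjugate
to a subgroup of $\Gamma$.
\end{theorem}

\begin{proof}
The map $P$ is onto by Lemma \ref{l:flype}. So every homeomorphism of $(S^3,L)$
carries $P(x^0)$ to some $P(x)$, and by Lemma \ref{l:flat} it is isotopic to an
element of $\Gamma$. Since $\Gamma$ is finite, it injects into $\Sym(L)$ by
Theorem \ref{t:rig}.

If $P(x)=P(x')$, apply Lemma \ref{l:flat} to the identity. The element $\gamma$
that it provides is trivial, so $x=x'$. The last assertion follows from Theorem
\ref{t:rig}.
\end{proof}

From now on, a finite group acting on a hyperbolic alternating link is regarded
as a subgroup of $\Gamma$. This defines its action on pieces and slots.

\section{On the Visibility and Periodicity Theorems}

\subsection{Visibility of finite groups}

\begin{theorem}[Visibility Theorem]\label{t:vis}
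A finite group $G$ acting on a hyperbolic alternating link is visible if and only
if $d_b(G)$ divides $n_b$ for every band $b$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:fix} and Theorem \ref{t:str}, $G$ is visible exactly when it fixes
a point of $X$. This happens exactly when each $G_b$ fixes a point of
$X(k_b,n_b)$. Indeed, we may choose such a point for one band in each $G$-orbit
and transport it by $G$.

The group $G_b$ acts on the core through a finite subgroup of $O(2)$, containing
$m$ rotations, say. Its orbits on the midpoints of the slots have size $m$ or
$2m$. Every orbit size is thus a multiple of the smallest one, $d_b(G)$. Hence
$d_b(G)$ divides the sum of the entries of any invariant integer vector.
Conversely, if $d_b(G)$ divides $n_b$, put $n_b/d_b(G)$ crossings in each slot of
a smallest orbit and none in the other slots.
\end{proof}

\subsection{Periods of prime links}

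\begin{proposition}\label{p:rot}
A rotation $g$ of order $q\geq3$ that preserves a hyperbolic alternating link is
a period, and has a reduced alternating periodic projection.
\end{proposition}

\begin{proof}
Let $G=\langle g\rangle$ and let $A$ be the axis. Every non-trivial element of $G$
has fixed set $A$. Let $b$ be a band with $G_b\neq1$, and let $h$ generate $G_b$.

Suppose that $h$ acts on $b$ as $(\alpha\bar z,\beta\bar w)$. Then $h$ has order
$2$ and has fixed points in the interior of $b$. These points lie on $A$, so $g$
preserves $b$. Thus $G=G_b$ has order $2$, a contradiction.

So $h$ acts as $(\alpha z,\beta w)$, and $d_b(G)$ is the order of $\alpha$. If
$\alpha\neq1$, then $h$ moves every hole, and hence every component of the
complement of $b$. It follows that $A\subset b$. For $(\alpha z,\beta w)$ to have
a fixed point we need $\beta=1$, and then $\alpha^{n_b}=\beta^2=1$.

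In all cases $d_b(G)$ divides $n_b$, so $G$ is visible. A rotation of order at
least $3$ in $O(3)\times O(1)$ does not have the eigenvalue $-1$. It therefore
preserves the sides of the equatorial sphere and rotates that sphere about two
poles. If a pole lay on an edge or at a crossing, the order would be at most $2$.
So both poles lie in faces.
\end{proof}

\begin{proposition}\label{p:two}
A period $\tau$ of order $2$ of a hyperbolic alternating link has a reduced
alternating periodic projection if and only if
\begin{enumerate}
\item[(a)] $\tau$ fixes no crossing of a jewel,
\item[(b)] $\tau$ turns no band about its core, and
\item[(c)] every band preserved by $\tau$ has an even number of crossings.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\tau$ is visible on $\Pi$. Its axis is either perpendicular to the
sphere or contained in it. In the first case the axis passes through two faces,
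since it misses $L$, and no crossing is fixed. In the second case the axis meets
the connected symmetric graph $\Pi$. It can do so only at crossings, and these are
fixed. By Lemma \ref{l:fix}, we must therefore decide whether there is an $x\in X$
with $\tau x=x$ such that $\tau$ fixes no crossing of $P(x)$.

Conditions (a) and (c) are clearly necessary. So is (b), because $\iota$ fixes
every crossing of its band.

Assume (a)--(c). On pairs of bands exchanged by $\tau$, choose $x$ equivariantly.
On a band $b$ preserved by $\tau$, choose a slot $s$ and put $n_b/2$ crossings in
each of $s$ and $\tau s$. If $s=\tau s$, this means $n_b$ crossings in $s$. By (b),
$\tau$ acts non-trivially on the core. A fixed crossing of $b$ would thus be the
middle one in a slot that $\tau$ reverses and that holds an odd number of
crossings. There is no such slot.
\end{proof}

We turn to the torus links. For $n\geq3$, put
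\[
T_n=\{(e^{it},\pm e^{int/2})/\sqrt2:t\in\mathbb{R}\},
\]
and regard $T_n$ as a single band without holes. Its isometries are the maps
$(\alpha z,\beta w)$ and $(\alpha\bar z,\beta\bar w)$ with $\beta^2=\alpha^n$. We
take the Hopf link to be $\{zw=0\}$. We use the standard fact that a finite group
acting on one of these links is conjugate to a group of its isometries. This comes
from the existence of invariant Seifert fibrations \cite{MS}.

\begin{proposition}\label{p:torus}
\begin{enumerate}
\item A finite group $G$ of isometries of $T_n$, $n\geq3$, is visible if and only
if $\beta=\pm1$ for every element $(\alpha z,\beta w)$ of $G$.
\item Every period of $T_n$ other than $\iota$ has a reduced alternating periodic
projection, and $\iota$ has none. In particular, the conclusion of Proposition
\ref{p:two} holds for $T_n$.
\item Every period of the Hopf link has order $2$ and has a reduced alternating
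periodic projection.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{t:fly}, the only reduced alternating projection of $T_n$ is the
necklace.

(1) Suppose that the condition holds. If $G$ contains a map of the second kind,
conjugate $G$ so that this map is $(\bar z,\pm\bar w)$. Then $G$ preserves the
sphere $\{w\in\mathbb{R}\}$ and the standard projection on it.

Conversely, the square of an automorphism of the necklace is trivial or is a
rotation of order dividing $n$. If $g=(\alpha z,\beta w)$ is visible, then $g^2$
has a fixed point and $g^{2n}=1$. If $\beta^2\neq1$, the first property forces
$\alpha=-1$, $n$ odd and $\beta^2=-1$. Then $g$ has order $4$, which contradicts
the second property.

(2) Up to conjugacy, the periods are $\iota$, the maps $(\alpha z,w)$ with
$\alpha^n=1$, and $(\bar z,-\bar w)$ when $n$ is even. The last two kinds rotate
the standard projection about two faces, and $n$ is even whenever they have order
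$2$.

Any two faces of the necklace are joined by an arc crossing at most two edges. So
the axis of a periodic projection has linking number at most $2$ with $T_n$, for
every orientation. The core has linking number $n\geq3$ for a suitable
orientation.

(3) A rotation that preserves both components has fixed points on the link. A
period therefore exchanges the components, and its square is trivial. It has the
form $(\alpha w,\bar\alpha z)$ or $(\alpha\bar w,\alpha\bar z)$. All these maps are
conjugate under the isometries of the link, so each is conjugate to the period
shown by the two-crossing projection.
\end{proof}

\subsection{Periods of arbitrary links}

Let $g$ be a period of order $q\geq2$ of a link $L$. In the quotient sphere, let
$N$ be the image of $L$ and let $\bar A$ be the unknotted image of the axis. The
link $N\cup\bar A$, with $\bar A$ marked, determines $(L,\langle g\rangle)$. The
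passage to its prime factors follows Sakuma \cite{Sa}.

\begin{lemma}\label{l:prime}
The link $N\cup\bar A$ is prime if and only if $L$ is prime or a trivial knot. In
the second case $N\cup\bar A$ is a Hopf link.
\end{lemma}

\begin{proof}
Give $L$ and $N$ the label $2$, and give $\bar A$ the label $q$. The orbifold
$(S^3,L)$ is then a regular cover of the orbifold $(S^3,N\cup\bar A)$. If
$N\cup\bar A$ is prime, the latter orbifold is irreducible. By the equivariant
sphere theorem, a finite regular cover of an irreducible orientable 3-orbifold is
irreducible \cite[Chapter 3]{BMP}. Thus $L$ is neither split nor composite.

If $L$ is a trivial knot, it bounds an invariant disc \cite{Ed}. This disc meets
the axis once, so $N\cup\bar A$ is a Hopf link.

Let $L$ be prime, and let $F$ be a sphere meeting $N\cup\bar A$ in at most two
points. If $F$ meets $\bar A$, it lifts to a sphere disjoint from $L$. One side of
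$F$ then contains only an arc of $\bar A$, and this arc is unknotted. If $F$ misses
$\bar A$, the ball that it bounds away from $\bar A$ lifts to $q\geq2$ disjoint
copies. Since $L$ is prime, this ball meets $N$ in nothing or in a trivial arc.
Hence $N\cup\bar A$ is prime.
\end{proof}

\begin{definition}\label{d:axial}
Decompose $N\cup\bar A$ into non-split links, and these into prime factors. Let
$N_1\cup\bar A,\dots,N_r\cup\bar A$, with $r\geq0$, be the prime factors having a
component that comes from $\bar A$. Their lifts $L_1,\dots,L_r$, with their
periods of order $q$, are the \textbf{axial factors} of $(L,g)$.
\end{definition}

The axial factors are well defined, by the uniqueness of prime decomposition for
links with labelled components \cite{Ha}. By Lemma \ref{l:prime}, each is prime or
a trivial knot.

\begin{theorem}[Periodicity Theorem]\label{t:per}
Let $g$ be a period of order $q$ of an alternating link $L$. If $q\geq3$, then $g$
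has a reduced alternating periodic projection. If $q=2$, the following are
equivalent:
\begin{enumerate}
\item $g$ has a reduced alternating periodic projection;
\item $g$ has an alternating periodic projection;
\item every axial factor is a trivial knot, a Hopf link, or satisfies conditions
(a)--(c) of Proposition \ref{p:two}.
\end{enumerate}
\end{theorem}

\begin{proof}
A periodic projection of $L$ is the lift of a projection of $N$ in an annulus
around $\bar A$. One is alternating exactly when the other is.

\emph{Construction.} Form the connected sum of the $N_i\cup\bar A$ along $\bar A$.
The link $N\cup\bar A$ is obtained from it by adding prime summands along
components of $N$, and by adding split links. Upstairs, $L$ is obtained from the
split union of the $L_i$ by adding $q$ copies of each of these. All the prime
links involved are thus prime factors of $L$, and so are alternating.

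Assume that $q\geq3$, or that $q=2$ and (3) holds. By Lemma \ref{l:prime} and
Propositions \ref{p:rot}--\ref{p:torus}, each $L_i$ has a reduced alternating
periodic projection. Place the quotient projections in concentric annuli, turning
them over where necessary to match the orientation of $\bar A$. This represents
their connected sum along $\bar A$.

Add each further summand by inserting a reduced alternating projection in a small
disc on an edge of the appropriate component. Turning the inserted tangle through
$\pi$ about its string exchanges overpasses and underpasses. We can therefore keep
the projection alternating. Put the split links in small discs inside faces. The
lift is a reduced alternating periodic projection for $g$.

\emph{Necessity.} Clearly (1) implies (2). Assume (2). We simplify the projection
without changing the axial factors.

Components of the quotient projection that do not separate the poles represent
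links split from $\bar A$. Discard them. The other components lie in concentric
annuli and represent summands along $\bar A$. Treating these separately, we may
assume that the periodic projection $\Pi$ is connected.

Suppose that some non-empty proper set of crossings is joined to its complement by
exactly two edges. Choose such a set $Y$ of least size, so that $Y$ contains at
most half of the crossings. If $Y$ meets $gY$, then $Y\cup gY$ is a proper subset.
Every edge cut of $\Pi$ has at least two edges, so submodularity of cuts shows that
exactly two edges leave $Y\cap gY$. Minimality gives $gY=Y$. But then $g$ preserves
the arc of $L$ that runs through this one-string tangle, and fixes a point on it.
This is impossible.

Thus $Y$ and $gY$ are disjoint. The two tangles lie in disjoint discs exchanged by
$g$, and these discs miss the poles. Replace both tangles by trivial arcs. The
projection remains alternating and periodic. In the quotient we have removed a
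summand that does not involve $\bar A$.

When no such $Y$ remains, $\Pi$ is a circle or a reduced prime projection. It cannot
have just one crossing, since $g$ fixes none. By Lemma \ref{l:prime}, it represents
a single axial factor. So every axial factor has a reduced alternating periodic
projection, and (3) follows from Propositions \ref{p:two} and \ref{p:torus}.
\end{proof}

\subsection{Applications}

\subsubsection{Periodic links}

\begin{corollary}\label{c:knot}
A period $g$ of order $q\geq2$ of a prime alternating knot $K$ has an alternating
periodic projection if and only if $q$ divides the number of crossings of every
piece preserved by $g$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:per}, we may restrict to reduced projections. On a periodic
projection, $\langle g\rangle$ permutes the crossings freely, so the condition is
necessary. For $q\geq3$ the projection always exists. For torus knots, use
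Proposition \ref{p:torus}.

Let $K$ be hyperbolic and $q=2$, and assume the condition. Then $g$ is visible by
Theorem \ref{t:vis}, and the total number of crossings is even. Suppose that the
axis lies in the projection sphere. It then passes through an even number of
crossings, each contributing $\pm1$ to its linking number with $K$. But this
linking number is odd, since $K$ is connected. So the axis is perpendicular to the
sphere.
\end{proof}

\begin{example}
Let $K$ be a hyperbolic 2-bridge knot with Conway notation $a_1\dots a_r$, where
all $a_i>0$ and $a_1,a_r\geq2$. Its tree is a path of bands with $a_1,\dots,a_r$
crossings. The stabilizer of a hole in $E(k,n)$ is a Klein four-group, and for
$k\leq2$ it preserves every hole. It thus extends over all the pieces. One of its
three half-turns preserves the orientation of $K$, and is a period.

This is the only period of order $2$ in $\Gamma$, because the elements preserving
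the orientations of $S^3$ and $K$ form a cyclic group. Hence $K$ has a 2-periodic
alternating projection if and only if every $a_i$ is even. For instance, $6_1=42$
has one and $6_3=2112$ does not.
\end{example}

\begin{corollary}
The crossing number of an alternating link with a period of order $q\geq3$ is
divisible by $q$.
\end{corollary}

\begin{proof}
By the theorem of Kauffman, Murasugi and Thistlethwaite, a reduced alternating
projection has the minimal number of crossings. The period permutes the crossings
of the projection in Theorem \ref{t:per} freely.
\end{proof}

\subsubsection{Finite groups}

In the remainder of \S3, $L$ is hyperbolic and alternating, and $G$ is a finite
group acting on $(S^3,L)$.

\begin{proposition}
The group $G$ is visible if and only if its Sylow subgroups are visible.
\end{proposition}

\begin{proof}
Subgroups of a visible group are visible. Conversely, let $H$ be a Sylow
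$p$-subgroup of $G_b$. It lies in a Sylow subgroup of $G$, so it fixes some
$x\in X(k_b,n_b)$. The vector $\sum_{g\in G_b/H}gx$ is $G_b$-invariant. Hence
$d_b(G)$ divides $[G_b:H]\,n_b$. As $p$ varies, these indices have greatest common
divisor $1$.
\end{proof}

\begin{example}
Let $n=2^a\geq2$. Fill the $2n$ holes of a band with $n$ crossings by identical
transverse twists, each with at least two crossings, so as to obtain an alternating
Montesinos link. The group $E(2n,n)$ extends over these twists.

The subgroup $G$ generated by $(e^{2\pi i/n}z,w)$ and $(\bar z,\bar w)$ is dihedral
of order $2n$, and acts simply transitively on the slots of the central band. Since
$2n$ does not divide $n$, the group $G$ is invisible. The order of each proper
subgroup divides $n$, and each of the other bands has only one slot. So every proper
subgroup is visible. In particular, visibility of a group cannot be decided one
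element at a time.
\end{example}

\begin{proposition}\label{p:rev}
If $G$ contains an orientation-reversing element, then $G$ is visible if and only if
each half-turn in $G$ is visible. An orientation-reversing symmetry of finite order
other than $4$ is always visible.
\end{proposition}

\begin{proof}
The group $G$ fixes a vertex or the midpoint of an edge of the tree. No band is
preserved by all of $G$, since $E(k,n)\subset SO(4)$. For each band $b$, the
stabilizer $G_b$ therefore preserves the hole that leads towards this fixed point.
So $G_b$ acts on the core trivially or through a single reflection. In the second
case it has the same orbits on the slots as one of its half-turns. Theorem
\ref{t:vis} gives the first assertion.

An orientation-reversing map $g$ of $S^3$ has a fixed point. If its order is $2$,
then $\langle g\rangle$ contains no half-turn. If its order exceeds $4$, then $g^2$
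is a rotation of order at least $3$. This rotation is visible by Proposition
\ref{p:rot}, and any half-turn in $\langle g\rangle$ is a power of it.
\end{proof}

\begin{proposition}
The group $\Sym(L)$ is isomorphic to a subgroup of $O(3)$. Conversely, every finite
subgroup of $O(3)$ acts faithfully on $(S^3,L)$ for some hyperbolic alternating
link $L$.
\end{proposition}

\begin{proof}
The group $\Gamma$ preserves a piece or a gluing sphere. If it preserves a band, it
embeds in $E(k,n)$. For $n$ odd this group is dihedral of order $4k$. For $n$ even
it is the product of $\mathbb{Z}/2$ with a dihedral group of order $2k$. Both embed
in $O(3)$.

Otherwise $\Gamma$ acts isometrically on a round 2-sphere, which is the projection
sphere of a rigid piece or a gluing sphere. A non-trivial element of the kernel
would be a reflection in that sphere. By Proposition \ref{p:rev} it would preserve
some $P(x)$. It would fix points in faces of $P(x)$, and hence preserve the colours.
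This contradicts (P2).

For the converse, every finite subgroup of $O(3)$ embeds in the symmetry group of a
prism, a cube or a dodecahedron. The medial graph of such a polyhedron is a jewel
without holes. Apply (P3) to the alternating link that it defines.
\end{proof}

\begin{proposition}
Let $\Pi$ run over the isomorphism classes of reduced alternating projections of
$L$. Then
\[
\sum_\Pi\frac1{|\Aut(\Pi)|}
=\frac1{|\Sym(L)|}\prod_b\binom{n_b+k_b-1}{k_b-1}.
\]
\end{proposition}

\begin{proof}
By (P1), the isomorphism classes are the orbits of $\Sym(L)$ on $\cP(L)$. The
stabilizers are given by Lemma \ref{l:fix}. By Theorem \ref{t:str}, the product is
$|\cP(L)|$.
\end{proof}

For the Whitehead link the product equals $2$, and there is one projection, with
four automorphisms. We recover the known order $8$ of its symmetry group.

\section{Addendum}

Menasco and Thistlethwaite observed that symmetries of prime alternating links are
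composed of flypes and flat maps. The case without flypes, where
$\Sym(L)=\Aut(\Pi)$, is stated in \cite{QW}, and is worked out for Turk's head knots
in \cite{St}. Theorem \ref{t:str} describes the general case.

The use of the tree of the canonical decomposition to study periods comes from
\cite{CQ1}. For a single orientation-preserving involution of a prime link, our
criteria are numerical counterparts of Boyle's normal forms \cite{B2}. For knots,
the last assertion of Proposition \ref{p:rev} corresponds to the results on
achirality in \cite{EQW1,EQW2}.

Models in which a band is preserved by a screw motion are familiar from the study of
arborescent and Montesinos links \cite{BS,BZ}. Distributions of crossings among twist
regions also parametrize the minimal genus Seifert surfaces of special alternating
links \cite{HS,Ba}. What we add is a single model that carries all the symmetries and
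all the reduced alternating projections together.

For composite and split links we have treated periods only. We do not classify the
other finite group actions on those links.

\end{document}
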